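\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Growth bounds for generalized bootstrap percolation]{A short proof of the growth bounds for generalized local bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bringmann and Mahlburg's bounds for the probability of indefinite growth in local $k$-percolation, including the modified and Frob\"ose models. The lower bound comes from a nearly square rectangle that occasionally switches between growing to the right and growing to the left. The upper bound is a union bound over the histories of a greedy growth procedure, with no coarse-graining. Each argument treats all of the models at once, and the power of the logarithm in the upper bound drops from $5/2$ to $1$.
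\end{abstract}

\maketitle

\section{Introduction and statement of results}

Holroyd, Liggett, and Romik \cite{HLR} studied the cellular automaton on $\Z^2$ in which a site $x$ is activated once there are $k$ active sites in the cross
\[
N_k(x):=\left\{x\pm(v,0),\; x\pm(0,v) \;:\; 1\leq v\leq k-1\right\}.
\]
Extending the work of Aizenman and Lebowitz \cite{AL} and Holroyd \cite{Hol03} on bootstrap percolation (the case $k=2$), they showed that the metastability threshold of this {\it $k$-percolation} model is
\[
\lambda_k:=\frac{\pi^2}{3k(k+1)}.
\]

This paper concerns the local versions of these models, as defined in \cite{BM}. Let $s>0$ and $q:=e^{-s}$. Initially the sites are independently {\it empty} with probability $q$. A nonempty site is {\it active} if it is the origin, and {\it occupied} otherwise. Active sites stay active, and other sites are activated as follows.
\begin{itemize}
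\item For $k\geq2$, an occupied site needs an active site within $\ell^1$-distance $k$, and an empty site $x$ needs $k$ active sites in $N_k(x)$.
\item In the {\it modified} model ($k=1$), an occupied site needs an active site within $\ell^\infty$-distance $1$, and an empty site needs an active horizontal neighbor and an active vertical neighbor.
\item In the {\it Frob\"ose} model ($k=1$), an occupied site needs an active site within $\ell^1$-distance $1$, and an empty site needs to lie in a $2\times2$ square whose other three sites are active.
\end{itemize}
There is {\it indefinite growth} if all of $\Z^2$ is eventually active. Gravner and Holroyd \cite{GH08,GH09} estimated the probability of this event for $k\leq2$. Bringmann and Mahlburg sharpened their estimate and extended it to all $k$.

\begin{theorem*}[Theorem 1.1 in \cite{BM}]
In each of these models there are constants $c_1,c_2>0$ such that, for all sufficiently small $s$,
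\[
c_1s^{-\frac12}\leq \log\Prob(\text{indefinite growth})+2\lambda_ks^{-1}\leq c_2s^{-\frac12}\left(\log s^{-1}\right)^{\frac52}.
\]
In the Frob\"ose model the exponent $\frac52$ may be replaced by $1$.
\end{theorem*}

Our purpose is to give a simpler proof. It yields the exponent $1$ in every case.

\begin{theorem}\label{T:main}
For every $k\geq1$, and for both models when $k=1$, there are constants $c_1,c_2,s_0>0$ such that for $0<s<s_0$,
\[
c_1s^{-\frac12}\leq \log\Prob(\text{indefinite growth})+2\lambda_ks^{-1}\leq c_2s^{-\frac12}\log s^{-1}.
\]
\end{theorem}

\begin{remark}
Much has been learned since \cite{BM}. Gravner, Holroyd, and Morris \cite{GHM} carried bounds of this type over to non-local models, including $k$-percolation, and Hartarsky and Morris \cite{HM} removed the logarithm for $k=2$. Hartarsky \cite{Har} showed that the logarithm is really present in the modified model, so the exponent $1$ cannot be lowered in a statement that covers all of the models. The exact second term was found by Hartarsky and Teixeira \cite{HT} for the Frob\"ose model, and by Hartarsky, Maura, and Teixeira \cite{HMT} for the modified model. The sharp results in \cite{HMT,HM,HT} have long proofs that are tailored to individual models with $k\leq2$. For $k\geq3$ we do not know of an earlier upper bound with the exponent $1$.
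\end{remark}

The proof has two main components. For the lower bound we follow Gravner and Holroyd \cite{GH08} in adding up many disjoint ways to grow, each with some obstructions at spacing about $s^{-1/2}$. In \cite{BM,GH08} the rectangle gets around an obstruction by becoming elongated, and the cost of this detour has to be weighed against the number of detours. Here an obstructed rectangle continues on its opposite side. Its width and height never differ by more than $k$, so there is no detour to pay for. Moreover, since the rows and columns are revealed adaptively, we do not need the inequality for $k$-gaps among events of unequal probabilities that occupies Section 2 of \cite{BM}.

For the upper bound we push each side of a rectangle outward until it is blocked. A blocked side can only be restarted by an occupied site in one of a few positions. This leaves so few histories that we can sum over all of them. The idea of remembering the empty strips around a rectangle was suggested in \cite{GH09}, and it underlies the Markov chains of framed rectangles in \cite{HMT,HT}; we use it without computing any transition matrices or eigenvalues. The probability of each history is bounded by a telescoping product, using an explicit potential that comes from Holroyd's variational principle \cite{Hol03}. This argument replaces the good sequences, the escape and entry estimates, the corner decomposition, and the optimization of parameters in \cite{BM,GH09}, as well as the separate treatment of the Frob\"ose model.

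The paper is arranged as follows. Sections \ref{S:Prob} and \ref{S:Log} introduce the function $g_k$ and the potential, and prove everything that we need about them. Section \ref{S:Lower} proves the lower bound in Theorem \ref{T:main}, and Section \ref{S:Upper} proves the upper bound. No result from the papers cited above is assumed.

\section{Probability results}\label{S:Prob}

\subsection{Definitions and notation}

From now on $k$ is fixed and $s$ is sufficiently small in terms of $k$. The constants implied by $\ll$ and $O(\cdot)$ depend only on $k$. The words ``empty'' and ``occupied'' refer to the initial configuration, and a set of sites is called empty if all of its sites are.

A rectangle has {\it dimensions} $(a,b)$ if it has $a$ columns and $b$ rows, and then its {\it size} is $a+b$. The {\it lines beyond} its right side are the successive columns of $b$ sites to its right, spanning the same rows as the rectangle. The lines beyond the other three sides are defined in the same way.

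In a sequence of disjoint lines of $b$ sites each, the first nonempty line is the $j$-th with probability
\[
p_j(b):=\left(1-q^b\right)q^{(j-1)b}.
\]
For $z>0$, define $g(z)=g_k(z)$ by the equation
\begin{equation}\label{E:gdef}
\sum_{j=1}^k\left(1-e^{-z}\right)e^{-(j-1)z}\,e^{jg(z)}=1.
\end{equation}
As a function of $g$, the left side increases to infinity and equals $1-e^{-kz}<1$ at $g=0$. Hence there is a unique solution, and it is positive. (In the notation of \cite{BM}, $g(z)=-\log f_k(e^{-z})$, where $f_k$ is the function introduced in \cite{HLR}.) Taking $z=bs$ gives
\begin{equation}\label{E:one}
\sum_{j=1}^kp_j(b)\,e^{jg(bs)}=1.
\end{equation}

\subsection{Upper bound for $k$-gaps}

A {\it $k$-gap} consists of $k$ consecutive empty lines. The following is a variant of an estimate in Section 3 of \cite{HLR}.

\begin{lemma}\label{L:gaps}
The probability $\rho_\ell$ that a sequence of $\ell\geq1$ disjoint lines of $b$ sites has no $k$-gap and ends with a nonempty line is at most $e^{-\ell g(bs)}$.
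\end{lemma}

\begin{proof}
Put $\rho_0:=1$, and $\rho_\ell:=0$ for $\ell<0$. Conditioning on the first nonempty line gives $\rho_\ell=\sum_{j=1}^kp_j(b)\rho_{\ell-j}$ for $\ell\geq1$. The claim follows from \eqref{E:one} by induction.
\end{proof}

\section{Logarithmic probability estimates}\label{S:Log}

The facts in the next lemma are known \cite{BM,HLR}, but they all have quick proofs. The evaluation of the integral by symmetry and a change of variables follows an idea of Andrews, Eriksson, Petrov, and Romik \cite{AEPR}.

\begin{lemma}\label{L:g}
The function $g$ has the following properties.
\begin{enumerate}
\item It is smooth, decreasing, and convex.
\item We have $\int_0^\infty g(z)\,dz=\lambda_k$.
\item We have $g(z)\leq2e^{-z}$ for $z\geq1$, and $e^{kg(z)}\ll1+z^{-1}$ for all $z>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In terms of $u:=z-g$, equation \eqref{E:gdef} reads $(e^g-e^{-u})\sum_{j=0}^{k-1}e^{-ju}=1$, that is,
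\[
g=\phi(u):=\log\frac{\sum_{j=0}^{k}e^{-ju}}{\sum_{j=0}^{k-1}e^{-ju}}=\log\frac{1-e^{-(k+1)u}}{1-e^{-ku}}.
\]
The function $\phi$ is smooth and positive on $\R$, and $u+\phi(u)=\phi(-u)$. Thus the graph of $g$ is the curve $\{(\phi(-u),\phi(u)):u\in\R\}$. Since $\sinh(x)/x$ increases for $x>0$,
\[
\phi''(u)=\frac{k^2}{4\sinh^2(ku/2)}-\frac{(k+1)^2}{4\sinh^2((k+1)u/2)}>0\qquad(u\neq0).
\]
As $\phi(u)\to0$ for $u\to\infty$, it follows that $\phi'$ is negative and $|\phi'|$ is decreasing. Therefore $z=\phi(-u)$ has positive derivative, $g$ is smooth, and $g'(z)=-|\phi'(u)|/|\phi'(-u)|$ is negative and increasing.

(ii) The parametrization shows that the region $\{(z,y):z>0,\ 0<y<g(z)\}$ is symmetric about the diagonal. The area-preserving map $(z,y)\mapsto(z-y,y)$ carries the half below the diagonal onto $\{(u,y):u>0,\ 0<y<\phi(u)\}$. Since $-\int_0^\infty\log(1-e^{-cu})\,du=\pi^2/(6c)$ for $c>0$, we obtain
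\[
\int_0^\infty g(z)\,dz=2\int_0^\infty\phi(u)\,du=\frac{\pi^2}{3}\left(\frac1k-\frac1{k+1}\right)=\lambda_k.
\]

(iii) The term $j=1$ of \eqref{E:gdef} gives $e^{g(z)}\leq1+(e^z-1)^{-1}$, which implies both claims for $z\geq1$. For $z\leq1$, the term $j=k$ gives $e^{kg(z)}\leq e^{k-1}(1+z^{-1})$.
\end{proof}

We now define the {\it potential} of a pair of real numbers $a,b>0$ by
\[
U(a,b):=2\int_\mu^\infty g(ts)\,dt+|a-b|\,g(\mu s),\qquad\text{where }\mu:=\max\{a,b\}.
\]
In the language of \cite[Section 6]{Hol03}, this is the cost of first growing to a square and then following the diagonal. We also fix the cutoff
\[
L:=\left\lceil2s^{-1}\log s^{-1}\right\rceil.
\]

\begin{lemma}\label{L:U}
The potential is symmetric in $a$ and $b$, and satisfies the following bounds.
\begin{enumerate}
\item If $\ell\geq0$, then $U(a,b)-U(a+\ell,b)\leq\ell g(bs)$.
\item If $0\leq i,j\leq k$, then $U(a,b)-U(a+i,b+j)\leq2k\,g\big((a+b)s/2\big)$.
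\item If $L\leq a+b\leq2L$, then $U(1,1)-U(a,b)=2\lambda_ks^{-1}+O(\log s^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T(t):=g(\mu s)+(t-\mu)s\,g'(\mu s)$ be the tangent line to $t\mapsto g(ts)$ at $\mu$. Differentiating on either side of the diagonal gives
\[
-\partial_aU=T(b),\qquad-\partial_bU=T(a),
\]
so $U$ is continuously differentiable. By Lemma \ref{L:g} (i), we have $0\leq T(t)\leq g(ts)$ for $0<t\leq\mu$. This proves (i), and shows that $U$ decreases in each variable. It is therefore enough to prove (ii) for $i=j=k$. This case follows by integrating
\[
-(\partial_a+\partial_b)U=2T\big((a+b)/2\big)\leq2g\big((a+b)s/2\big)
\]
in the direction $(1,1)$, along which the right side decreases.

For (iii) we use Lemma \ref{L:g} (ii) and (iii). They give $2\lambda_ks^{-1}-U(1,1)=2\int_0^1g(ts)\,dt\ll\log s^{-1}$. Furthermore $\mu s\geq\log s^{-1}$, so $0\leq U(a,b)\leq4+4Ls\ll\log s^{-1}$.
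\end{proof}

\section{Lower bound}\label{S:Lower}

We begin with the usual way in which an active rectangle spreads.

\begin{lemma}\label{L:spread}
Let $R$ be an active rectangle whose dimensions are both at least $k$. If the $j$-th line beyond some side contains an occupied site $x$, where $1\leq j\leq k$, then the first $j$ lines beyond that side become active.
\end{lemma}

\begin{proof}
The site $x$ and all occupied sites of the first line are close enough to $R$ to be activated. The site of the first line that is aligned with $x$ becomes active, because it either equals $x$, or has $x$ and $k-1$ sites of $R$ in its cross. In each of the models, an empty site of the first line is activated once one of its neighbors in that line is active. Hence the first line fills up. Now add it to $R$ and repeat.
\end{proof}

Set $r:=\lceil s^{-1/2}\rceil$. Since $s$ is small, we have $r\geq k$, $rs\leq1$, and $1\leq r^2s\leq4$. Call a set $S$ of integers {\it admissible} if it is formed by choosing at most one integer from each of the $r$ intervals
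\[
(3ir-r,\,3ir],\qquad1\leq i\leq r.
\]
Its elements then lie in $(2r,3r^2]$, and any two of them differ by more than $2r$.

\begin{definition}\label{D:ES}
Let $S$ be admissible. Start with the square $R=\{0,\dots,k-1\}^2$, and call its right side {\it leading} and its left side {\it trailing}. We enlarge $R$ in steps. If its current dimensions are $(a,b)$, then the next step is {\it vertical} if $a>b$, and {\it horizontal} if $a\leq b$. The $t$-th horizontal step is a {\it reversal} if $t\in S$. All other steps are {\it ordinary}.
\begin{itemize}
\item An ordinary step inspects the lines beyond the top side (if it is vertical) or the leading side (if it is horizontal), one at a time, until it finds a nonempty line. It succeeds if this is among the first $k$ lines, and then the inspected lines are added to $R$.
\item A reversal inspects the first $k$ lines beyond the leading side, and the top $r$ sites of the $k$-th line beyond the trailing side. It succeeds if those $k$ lines are empty and at least one of those $r$ sites is occupied. Then the first $k$ lines beyond the trailing side are added to $R$, and the leading and trailing sides exchange roles.
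\end{itemize}
The procedure stops if a step fails. The {\it growth event} $E_S$ is that the starting square has no empty site and every step succeeds.
\end{definition}

Each step adds between $1$ and $k$ to the smaller dimension, so $|a-b|\leq k$ at all times. In particular, the dimensions $(a_t,b_t)$ just before the $t$-th horizontal step satisfy $t\leq a_t\leq kt$ and $a_t\leq b_t\leq a_t+k$. Since $a_t$ is strictly increasing, we get
\begin{equation}\label{E:height}
t\leq b_t\leq2kt,\qquad b_{t'}-b_t\geq t'-t-k\quad(t<t').
\end{equation}
Thus the height exceeds $r$ at the first reversal, and it grows by more than $r$ between consecutive reversals.

\begin{lemma}\label{L:events}
The growth events have the following properties.
\begin{enumerate}
\item For a given $S$, no site is inspected twice.
\item On $E_S$ there is almost surely indefinite growth.
\item The events $E_S$ are pairwise disjoint.
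\end{enumerate}
\end{lemma}

\begin{proof}
(i) After each successful step, the only inspected sites outside $R$ are the $k$ empty columns found at the latest reversal (if any), and these lie directly beyond the trailing side. Indeed, an ordinary step absorbs everything that it inspects and does not move the trailing side, while a reversal absorbs its $r$ sites together with the previous empty columns. So the only possible repetition is between these old columns and the $r$ sites of the next reversal. But those sites lie above the old columns, because the bottom of $R$ is fixed and its height has grown by more than $r$.

(ii) The starting square becomes active, and by Lemma \ref{L:spread} so does each later rectangle. Both dimensions tend to infinity and $S$ is finite, so a quadrant becomes active. We finish as in \cite{GH09}. Almost surely every horizontal or vertical half-line contains an occupied site. Lemma \ref{L:spread} then shows that an active quadrant activates the half-lines adjacent to its two sides, and by iteration the whole plane.

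(iii) Let $t$ be the least integer that lies in exactly one of $S$ and $S'$. The two procedures agree until the $t$-th horizontal step. There one of them needs the first $k$ lines beyond the leading side to be empty, and the other needs one of these lines to be nonempty.
\end{proof}

\begin{lemma}\label{L:ES}
Let $\eta:=e^{-24k^2}(1-q^r)$. For every admissible $S$,
\[
\Prob(E_S)\geq(1-q)^{k^2}\,\eta^{|S|}\exp\left(-2\lambda_ks^{-1}\right).
\]
\end{lemma}

\begin{proof}
Condition on the event that the starting square has no empty site, which has probability $(1-q)^{k^2}$. For $a\geq k$, put $G(a):=\int_{a-k}^\infty g(ts)\,dt$. If the first $i$ steps succeed, leaving dimensions $(a,b)$ and $\nu$ reversals still to be made, set
\[
M_i:=\eta^\nu e^{-G(a)-G(b)}.
\]
Otherwise set $M_i:=0$. We claim that $(M_i)$ is a submartingale. By Lemma \ref{L:events} (i), given the past, the sites inspected in the next step are still independently empty with probability $q$.

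Consider an ordinary horizontal step, so that $a\leq b$. For $1\leq j\leq k$, the monotonicity of $g$ gives $G(a)-G(a+j)\geq jg(as)\geq jg(bs)$. By \eqref{E:one}, the conditional expectation of $M_{i+1}/M_i$ is therefore
\[
\sum_{j=1}^kp_j(b)\,e^{G(a)-G(a+j)}\geq1.
\]
A vertical step is the same with $a$ and $b$ exchanged. At a reversal, \eqref{E:height} gives $kbs\leq6k^2r^2s\leq24k^2$. Hence it succeeds with probability $q^{kb}(1-q^r)\geq\eta$, and in that case $M_{i+1}\geq M_i/\eta$. This proves the claim.

As $M_i\leq1$, the first $i$ steps succeed with probability at least $\mathbf{E}M_i\geq M_0$. By Lemma \ref{L:g} (ii), $M_0=\eta^{|S|}\exp(-2\lambda_ks^{-1})$. Now let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:main}]
The sum of $\eta^{|S|}$ over all admissible sets is $(1+r\eta)^r$. Lemmas \ref{L:events} and \ref{L:ES} thus give
\[
\Prob(\text{indefinite growth})\geq(1-q)^{k^2}(1+r\eta)^r\exp\left(-2\lambda_ks^{-1}\right).
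\]
Since $r(1-q^r)\geq r^2s/2\geq1/2$, we have $(1+r\eta)^r\geq\exp(cs^{-1/2})$ with $c=\log(1+e^{-24k^2}/2)$. The remaining factor $(1-q)^{k^2}$ is $\exp(-O(\log s^{-1}))$, so the bound holds with $c_1=c/2$.
\end{proof}

\section{Local upper bound}\label{S:Upper}

\subsection{Preliminary combinatorial setup}

To {\it push} a side of a rectangle is to repeat the following move for as long as possible: if the size is less than $L$ and one of the first $k$ lines beyond that side is nonempty, extend the rectangle up to and including the nearest such line. The {\it length} of the push is the total number of lines added, and may be zero. Whenever several sides are to be pushed, we push each of them once, in the order right, top, left, bottom.

\begin{definition}\label{D:greedy}
The {\it greedy procedure} starts from $R_{-1}:=\{0\}$. In stage $0$ it pushes all four sides, which produces $R_0$. For $i\geq1$, stage $i$ takes place if $R_{i-1}$ has size less than $L$ and some occupied site outside $R_{i-1}$ is within $\ell^\infty$-distance $k$ of it; otherwise the procedure ends. Let $x_i$ be the lexicographically first such site. The stage has two parts.
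\begin{itemize}
\item {\it Jump} to the smallest rectangle that contains $R_{i-1}$ and $x_i$. Let $D_i$ be the set of sides that move outward; this is one side or two adjacent sides.
\item Push the sides in $D_i$, and call the result $R_i$.
\end{itemize}
We write $n_i$ for the size of $R_i$, and $D_0$ for the set of all four sides.
\end{definition}

The sizes $n_0<n_1<\cdots$ increase, so there is a last stage $m\geq0$. Every move or jump starts from a size below $L$ and adds at most $2k$, so $n_m\leq2L$. The {\it history} of the procedure is the list of the sites $x_i$ and the lengths of all pushes. It determines all of the intermediate rectangles. We only consider histories that arise from some configuration, and we call a history {\it complete} if $n_m\geq L$.

\begin{lemma}\label{L:complete}
If there is indefinite growth, then the history is complete.
\end{lemma}

\begin{proof}
Suppose that $n_m<L$, so that no occupied site outside $R_m$ is within $\ell^\infty$-distance $k$ of it. Let $x$ be one of the first sites outside $R_m$ to be activated. Then $x$ cannot be occupied. Nor can it be empty: at most one of the four axis-parallel half-lines from $x$ meets $R_m$, whereas in every model an empty site needs active sites on at least two of them. Hence the active sites never leave $R_m$.
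\end{proof}

\subsection{Probability estimates}

Define the weights
\[
\eps(n):=s^{\frac12}e^{kg(ns/2)},\qquad\sigma:=\sum_{n=1}^{2L}\eps(n).
\]
By Lemma \ref{L:g}, $\eps$ is decreasing and $s^{1/2}\leq\eps(n)\ll s^{1/2}+s^{-1/2}n^{-1}$. Consequently
\begin{equation}\label{E:sigma}
\sigma\ll Ls^{\frac12}+s^{-\frac12}\log L\ll s^{-\frac12}\log s^{-1}.
\end{equation}
The next two lemmas show that a stage ending at size $n$ contributes a factor $\eps(n)^2$ to the probability of a history, but only about $\eps(n)^{-1}$ to the number of histories.

\begin{lemma}\label{L:history}
A given complete history occurs with probability at most
\[
\exp\left(-2\lambda_ks^{-1}+O\left(\log s^{-1}\right)\right)\prod_{i=1}^m\eps(n_i)^2.
\]
\end{lemma}

\begin{proof}
For each push or jump in the history, let $\Delta$ be the amount by which it lowers the potential $U$ of the dimensions. A push of length $\ell\geq1$ through lines of $b$ sites requires that these $\ell$ lines have no $k$-gap and end with a nonempty line. By Lemmas \ref{L:gaps} and \ref{L:U} (i), this has probability at most $e^{-\ell g(bs)}\leq e^{-\Delta}$. A push of length zero has $\Delta=0$, and we ignore it. The jump in stage $i$ requires that $x_i$ be occupied. By Lemma \ref{L:U} (ii), this has probability
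\[
1-q\leq s\leq s\,e^{2kg(n_{i-1}s/2)}e^{-\Delta}=\eps(n_{i-1})^2e^{-\Delta}.
\]

Each of these requirements involves only sites that are added to the rectangle by the push or jump in question. These sets of sites are disjoint and are fixed by the history, so the requirements are independent. By Lemma \ref{L:U} (iii), the amounts $\Delta$ add up to $2\lambda_ks^{-1}+O(\log s^{-1})$. Finally, the ratio of $\prod_{i=1}^m\eps(n_{i-1})^2$ to $\prod_{i=1}^m\eps(n_i)^2$ is $\eps(n_0)^2/\eps(n_m)^2\ll s^{-2}$, which is absorbed by the error term.
\end{proof}

The {\it outline} of a history consists of the rectangle $R_0$ and the pairs $(n_i,D_i)$ for $1\leq i\leq m$.

\begin{lemma}\label{L:count}
The number of histories with a given outline is at most
\[
e^{8\sigma}\prod_{i=1}^m\frac{k^2}{\eps(n_i)}.
\]
\end{lemma}

\begin{proof}
For each $1\leq i\leq m$, fix a side $d_i\in D_i$, let $i'$ be the last stage before $i$ with $d_i\in D_{i'}$, and put
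\[
I_i:=\{n\in\Z\;:\;n_{i'-1}<n\leq n_i\}.
\]
These intervals depend only on the outline. Stage $0$ is determined by $R_0$. We claim that once the stages before $i$ are given, there are at most $k^2|I_i|$ possibilities for stage $i$.

If $D_i$ has two sides, then $x_i$ lies in a specified $k\times k$ square at a corner of $R_{i-1}$. The first push has at most $n_i-n_{i-1}\leq|I_i|$ possible lengths, and $n_i$ then determines the length of the second.

If $D_i$ has one side, say the right side, then $x_i$ lies in the first $k$ lines beyond the right side of $R_{i-1}$. This side has not moved outward since it was pushed in stage $i'$. That push ended at a size at most $n_{i-1}<L$, so it was stopped by $k$ empty columns, and these span at least the rows of $R_{i'-1}$. Hence $x_i$ lies in a row of $R_{i-1}$ that is not a row of $R_{i'-1}$. This leaves at most $k(n_{i-1}-n_{i'-1})\leq k|I_i|$ positions for $x_i$, and $n_i$ then determines the length of the push. The claim follows.

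Since $\eps$ is decreasing and $y\leq e^y$, we have
\begin{equation}\label{E:interval}
\eps(n_i)\,|I_i|\leq\sum_{n\in I_i}\eps(n)\leq\exp\Bigg(\sum_{n\in I_i}\eps(n)\Bigg).
\end{equation}
No integer lies in more than $8$ of the intervals. Indeed, if $n_{h-1}<n\leq n_h$, then $n\in I_i$ means that $i'\leq h\leq i$. So $i$ is one of the first two stages from $h$ onward in which $d_i$ is pushed, and there are four choices for $d_i$. Multiplying \eqref{E:interval} over $i$ now gives $\prod_{i=1}^m\eps(n_i)|I_i|\leq e^{8\sigma}$, which together with the claim proves the lemma.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{T:main}}

An outline is specified by one of at most $(2L)^4$ rectangles $R_0$, a subset $\{n_1,\dots,n_m\}$ of $\{1,\dots,2L\}$, and one of $8$ possible sets $D_i$ for each element of this subset. Therefore
\[
\sum_{\text{outlines}}\;\prod_{i=1}^mk^2\eps(n_i)\leq(2L)^4\prod_{n=1}^{2L}\left(1+8k^2\eps(n)\right)\leq(2L)^4e^{8k^2\sigma}.
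\]
Summing over complete histories and applying Lemmas \ref{L:complete}, \ref{L:history}, and \ref{L:count}, we conclude that
\[
\Prob(\text{indefinite growth})\leq\exp\left(-2\lambda_ks^{-1}+8\left(k^2+1\right)\sigma+O\left(\log s^{-1}\right)\right).
\]
By \eqref{E:sigma}, this is the required bound. \qed

\end{document}
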